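\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Ass}{Assumption}

\title{An elementary proof of the large noise homogenization theorem}
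\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X^\gamma$ be a Markov process with generator $\gamma\La_1+\La_0$, where the dynamics of $\La_1$ settles at a random point of a closed set. A theorem of Faure and Rousset states that, as $\gamma\to\infty$, $X^\gamma$ converges in the pseudo-path topology to an effective Markov process on that set. We give a short proof, based on a time average and on Doob's regularization of submartingales. It needs no compactness criterion on path space and no uniform ergodic theorem, and it removes the hypothesis that the limiting point of the fast dynamics be non-deterministic. As in the original argument, the initial condition of the effective martingale problem is identified through the test functions. An example shows that, for test functions which do not determine measures, the theorem fails unless uniqueness is understood accordingly.
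\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{The homogenization problem.}
On a Polish space $E$, consider c\`adl\`ag Markov processes $X^\gamma$ with formal generator
\[
\gamma\La_1+\La_0,\qquad \gamma>0 .
\]
Suppose that the \emph{dominant} process, generated by $\La_1$ and started from $x$, has a limit at large times, with law $\Pa(x,\cdot)$ carried by a closed set $E_\eff\subset E$. For a function $\ph$ on $E_\eff$, the extension $\Pa\ph$ is $\La_1$-harmonic. The parameter $\gamma$ therefore drops out of the compensator in the martingale
\[
\Pa\ph(X^\gamma_t)-\int_0^t\La_0\Pa\ph(X^\gamma_u)\d u .
\]
The main theorem of Faure and Rousset~\cite{FR} turns this observation into a limit theorem: $X^\gamma$ converges in law to the solution of the martingale problem on $E_\eff$ for $\La_\eff=\La_0\Pa$. Since diffusions may converge to jump processes in this regime, the topology is the pseudo-path topology of Meyer and Zheng~\cite{MZ}. The purpose of this paper is to prove that theorem by simpler means.

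\paragraph{Previous work.}
Finite effective spaces were treated by Benoist et al.~\cite{BBCCNP} for quantum trajectories, and by Faure~\cite{F} for diffusions in a simplex. The general framework, its assumptions and the above use of $\Pa\ph$ are taken from~\cite{FR}, which follows the martingale method of~\cite{PSV}. The neighbouring problem of a process forced onto a subspace by a large drift has recently been studied in~\cite{AP}.

The proof in~\cite{FR} has two long parts. One shows that the dominant process approaches $E_\eff$ uniformly over compact sets of starting points. It relies on a coupling through a stochastic flow and on a measurable selection theorem. The other produces a c\`adl\`ag version of a limiting pseudo-path. It applies the Meyer--Zheng criterion to real-valued images of the process, and returns to $E$ by a theorem of descriptive set theory. (For a Meyer--Zheng criterion in metric spaces, see Kurtz~\cite{K91}.) Time marginals are then recovered from the pseudo-paths by a Skorokhod representation, in order to pass to the limit in the martingales.

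\paragraph{New results.}
We avoid both parts by working with time marginals throughout. The path topology appears only in the last step.

First, i) a limit of the \emph{time-averaged} laws of $X^\gamma$ must be carried by $E_\eff$. Pointwise convergence of the dominant process is enough for this. It follows that, along a subsequence, $X^\gamma_t$ approaches $E_\eff$ for almost every $t$.

Second, ii) we take a limit in law on a countable dense set of such times and regularize it by Doob's theorem. Adding finitely many times to the countable set does not change the regularized process. This remark gives convergence of the finite-dimensional distributions at almost all times.

Third, iii) dominated convergence shows that the regularized process solves the martingale problem.

Finally, iv) Fubini's theorem upgrades convergence at almost all times to pseudo-path convergence.

These devices have classical ancestors. Step~i) is a version of the principle that limits of occupation measures are invariant for the fast dynamics, as in Kurtz~\cite{K92}. The regularization in~ii) follows Ethier and Kurtz~\cite[Theorem~4.3.6]{EK}. The implication in~iv) is known, see~\cite{MZ,CK,BM}, and we include its short proof. The contribution here is to show that they suffice for the whole theorem. We quote only textbook facts, listed in Appendix~\ref{sec:tools}.

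The argument does not use the hypothesis of~\cite{FR} that $\Pa(x,\cdot)$ is a Dirac mass only for $x\in E_\eff$. That hypothesis serves only to obtain convergence at prescribed times. For this purpose we also recover the uniform convergence result of~\cite{FR}, in a few lines, from Dini's theorem.

\paragraph{Two points in the original argument.}
The first point concerns the statement. The test functions of~\cite{FR} are only required to separate points, and Step~4 there identifies the initial condition of a limit $Z$ by checking that $\E\ph(Z_0)=\mu_0\Pa\ph$ for each test function, where $\mu_0=\lim\Law(X_0^\gamma)$. We write this meaning of the initial condition into the well-posedness assumption. It is the usual meaning whenever the test functions determine probability measures, as they do in all the examples of~\cite{FR}. Some such provision is unavoidable: Section~\ref{sec:counter} shows that the theorem is false if the test functions merely separate points and uniqueness is required only among solutions with $\Law(Z_0)=\mu_0\Pa$.

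The second point concerns tightness. Step~1 of~\cite{FR} deduces it from compact containment alone. This is not sufficient, since the paths $t\mapsto\lfloor nt\rfloor \bmod 2$ have no subsequence converging to a pseudo-path. The question does not arise in the proof below.

\paragraph{Organization.}
Section~\ref{sec:setting} contains the assumptions and statements, and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:examples} gives two examples on the role of the assumptions. They are not used in the proofs.

\section{Setting, assumptions and main theorem}\label{sec:setting}

\subsection{Notation}
\begin{itemize}
\item $(E,d)$ is a Polish space, $E_\eff\subset E$ is closed, and $C_b$ denotes bounded continuous functions.
\item $X^{(\gamma_1,\gamma_0)}(x)$ is the process with formal generator $\gamma_1\La_1+\gamma_0\La_0$ started from $x$.
\item $X^\gamma$ is the process $X^{(\gamma,1)}$ with initial law $\mu_0^\gamma$, and $(T^\gamma_t)$ is its semigroup.
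\item $(Q_t)$ is the semigroup of the dominant process $X^{(1,0)}$.
\item The symbol $\Rightarrow$ denotes convergence in law, or weak convergence of measures.
\item A time $t>0$ is a \emph{fixed discontinuity} of a c\`adl\`ag process $Z$ if $\P(Z_t\neq Z_{t-})>0$.
\end{itemize}

\subsection{Setting and assumptions}
As in~\cite{FR}, the $X^{(\gamma_1,\gamma_0)}(x)$ are time-homogeneous c\`adl\`ag Markov processes whose laws depend measurably on $x$. Multiplying the generator by a constant $k>0$ speeds time up by the factor $k$. The initial laws satisfy $\mu^\gamma_0\Rightarrow\mu_0$ as $\gamma\to\infty$. We keep the numbering of the assumptions of~\cite{FR}.

\begin{Ass}[Limit of the dominant process]\label{A1}
For every $x\in E$, $X^{(1,0)}_t(x)$ converges in probability, as $t\to\infty$, to an $E_\eff$-valued random variable. Its law $\Pa(x,\cdot)$ equals $\delta_x$ when $x\in E_\eff$.
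\end{Ass}

\begin{Ass}[Continuity of the kernel]\label{A2}
The kernel $\Pa(x,\cdot)$ is weakly continuous in $x\in E$.
\end{Ass}

Thus, for $\ph\in C_b(E_\eff)$, the function $\Pa\ph$ belongs to $C_b(E)$ and extends $\ph$.

\begin{Ass}[Compact containment]\label{A3}
Given $T,\eps>0$ and a compact $K_0\subset E$, some compact $K\subset E$ satisfies
\[
\P\big(X^{(\gamma,\gamma_0)}_t(x)\in K\text{ for all }t\le T\big)\ge1-\eps
\qquad(x\in K_0,\ \gamma>0,\ \gamma_0\in\{0,1\}).
\]
\end{Ass}

\begin{Ass}[Continuity in the starting point]\label{A4}
The dominant processes have a jointly measurable realization on one probability space for which $X^{(1,0)}_t(x)$ is continuous in probability in $x$, for every $t$.
\end{Ass}

We use only the resulting Feller property, $Q_tC_b(E)\subset C_b(E)$. The next assumption is needed for Corollary~\ref{cor} only.

\begin{Ass}[Non-deterministic limit]\label{A5}
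If $x\notin E_\eff$, then $\Pa(x,\cdot)$ is not a Dirac mass.
\end{Ass}

\begin{Ass}[Small perturbations]\label{A6}
For $g\in C_b(E)$ and $s\ge0$, the function $x\mapsto\E\, g(X_s^{(1,1/\gamma)}(x))$ converges to $Q_sg$ uniformly on compact sets as $\gamma\to\infty$.
\end{Ass}

By the time scaling, this says that
\begin{equation}\label{eq:fast}
T^\gamma_{s/\gamma}\,g\longrightarrow Q_sg\quad\text{uniformly on compact sets.}
\end{equation}

\begin{Ass}[Effective generator]\label{A7}
There is a vector space $\calD_\eff\subset C_b(E_\eff)$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item It contains the constants and a sequence $(\ph_i)_{i\ge1}$ that separates the points of $E_\eff$.
\item For each $\ph\in\calD_\eff$ there is a bounded Borel function on $E$, written $\La_0\Pa\ph$, such that
\[
\Pa\ph(X^{(\gamma,1)}_t(x))-\int_0^t\La_0\Pa\ph(X^{(\gamma,1)}_u(x))\d u
\]
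is a martingale in the filtration of $X^{(\gamma,1)}(x)$, for all $\gamma>0$ and $x\in E$.
\item This function on $E$ is continuous at every point of $E_\eff$. Its restriction to $E_\eff$ is denoted by $\La_\eff\ph$.
\end{enumerate}
\end{Ass}

A \emph{solution} of the effective martingale problem is a c\`adl\`ag $E_\eff$-valued process $Z$ such that
\[
M^\ph_t(Z)=\ph(Z_t)-\int_0^t\La_\eff\ph(Z_u)\d u
\]
is a martingale in the filtration of $Z$ for every $\ph\in\calD_\eff$.

\begin{Ass}[Well-posedness with initial condition $\mu_0\Pa$]\label{A8}
There is a solution $X^\infty$ with initial law $\mu_0\Pa$, and every solution $Z$ such that
\begin{equation}\label{eq:init}
\E\,\ph(Z_0)=\mu_0\Pa\ph\qquad\text{for all }\ph\in\calD_\eff
\end{equation}
has the same law as $X^\infty$.
\end{Ass}

\begin{Rem}[On the initial condition]
If the integrals of the functions of $\calD_\eff$ characterize $\mu_0\Pa$ among probability measures on $E_\eff$, then~\eqref{eq:init} just says that $\Law(Z_0)=\mu_0\Pa$. This holds when $\calD_\eff$ contains the smooth compactly supported functions on a manifold $E_\eff$. In general, \eqref{eq:init} cannot be replaced by $\Law(Z_0)=\mu_0\Pa$; see Proposition~\ref{pro:counter}.
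\end{Rem}

\subsection{Main homogenization theorem}

\begin{Def}[Pseudo-path topology]
Let $L^0$ be the set of Borel paths $x:\R_+\to E$, modulo equality almost everywhere. Identify $x$ with the probability measure $\delta_{x_t}(\mathrm{d}y)\,\e^{-t}\d t$ on $E\times\R_+$. The pseudo-path topology on $L^0$ is the topology of weak convergence of these measures.
\end{Def}

\begin{The}[Large noise homogenization]\label{main}
Suppose that Assumptions~\ref{A1}--\ref{A4}, \ref{A6} and~\ref{A7} hold.
\begin{enumerate}[label=(\alph*)]
\item Every sequence $\gamma_n\to\infty$ has a subsequence along which $X^{\gamma_n}$ converges in law, for the pseudo-path topology, to a solution of the effective martingale problem satisfying~\eqref{eq:init}.
\item If Assumption~\ref{A8} also holds, then $X^\gamma\Rightarrow X^\infty$ for the pseudo-path topology as $\gamma\to\infty$, and $X^\infty$ is a Markov process.
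\end{enumerate}
\end{The}

\begin{Cor}[Convergence at prescribed times]\label{cor}
Under Assumptions~\ref{A1}--\ref{A8},
\[
(X^\gamma_{t_1},\dots,X^\gamma_{t_k})\Rightarrow(X^\infty_{t_1},\dots,X^\infty_{t_k})
\]
for all $t_1,\dots,t_k>0$ that are not fixed discontinuities of $X^\infty$. If $\calD_\eff$ determines probability measures on $E_\eff$, then $X^\infty$ has no fixed discontinuity.
\end{Cor}

Time $0$ has to be excluded, because the law of $X_0^\gamma$ tends to $\mu_0$, which may differ from $\mu_0\Pa$.

\section{Proof of the main results}\label{sec:proofs}

Fix a sequence $\gamma_n\to\infty$ and write $X^n=X^{\gamma_n}$. Subsequences are not relabelled. The laws $\mu_0^{\gamma_n}$ converge, so they are tight. By Assumption~\ref{A3}, for all $T,\eps>0$ there is then a compact $K$ with
\begin{equation}\label{eq:cc}
\inf_n\P\big(X^n_t\in K\text{ for all }t\le T\big)\ge1-\eps .
\end{equation}
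In particular, $(X^n_s)_{s\in S}$ is tight in $E^S$ for every countable set of times $S$.

Let $s\le t$ and $H(x)=h(x_{s_1},\dots,x_{s_k})$, where $h\in C_b(E^k)$ and $s_1,\dots,s_k\le s$. Assumption~\ref{A7} gives, for $\ph\in\calD_\eff$,
\begin{equation}\label{eq:mart}
\E\big[H(X^n)\big(\Pa\ph(X^n_t)-\Pa\ph(X^n_s)\big)\big]
=\int_s^t\E\big[H(X^n)\,\La_0\Pa\ph(X^n_u)\big]\d u .
\end{equation}

\subsection{Step 1: The process approaches $E_\eff$ at almost every time}

Put $f=\min(1,d(\cdot,E_\eff))$.

\begin{Lem}\label{lem:conc}
Along a subsequence, $\E f(X^n_t)\to0$ for all $t$ in a set $G\subset(0,\infty)$ of full Lebesgue measure.
\end{Lem}

\begin{proof}
The probability measures $\nu_n=\int_0^\infty\Law(X^n_t)\,\e^{-t}\d t$ are tight by~\eqref{eq:cc}, so we may assume that $\nu_n\Rightarrow\nu$. Fix $s>0$. Splitting the time integral at $s/\gamma_n$ and using the Markov property, we get
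\[
\nu_n(f)\le \frac{s}{\gamma_n}+\nu_n\big(T^{\gamma_n}_{s/\gamma_n}f\big).
\]
By~\eqref{eq:fast} and tightness, the right-hand side equals $\nu_n(Q_sf)+o(1)$. Since $f$ and $Q_sf$ are bounded and continuous, it follows that
\[
\nu(f)\le\nu(Q_sf).
\]
As $s\to\infty$, $Q_sf\to0$ pointwise by Assumption~\ref{A1}. Dominated convergence gives $\nu(f)=0$, hence $\nu_n(f)\to0$. Thus $t\mapsto\E f(X^n_t)$ tends to $0$ in $L^1(\e^{-t}\d t)$, and a subsequence tends to $0$ almost everywhere.
\end{proof}

We keep this subsequence and this set $G$. For $t\in G$, every limit in law of $X^n_t$ takes its values in $\{f=0\}=E_\eff$.

\subsection{Step 2: Extraction of a c\`adl\`ag limit}

\begin{Lem}\label{lem:reg}
Let $S\subset G$ be countable and dense in $\R_+$, and let $(\xi_s)_{s\in S}$ be a subsequential limit in law of $(X^n_s)_{s\in S}$. Almost surely, the limits
\[
Z_t=\lim_{s\to t,\ s>t,\ s\in S}\xi_s,\qquad t\ge0,
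\]
exist and form a c\`adl\`ag path in $E_\eff$. If $t\in S$ is not a fixed discontinuity of $Z$, then $\xi_t=Z_t$ almost surely.
\end{Lem}

\begin{proof}
All the $\xi_s$ lie in $E_\eff$ almost surely, by Step~1. For compact $K$, the condition ``$x_s\in K$ for all $s\in S\cap[0,T]$'' defines a closed subset of $E^S$, so the bound~\eqref{eq:cc} passes to $\xi$. Hence, almost surely, $\{\xi_s:s\in S\cap[0,T]\}$ is relatively compact in $E_\eff$ for every $T$.

Let $\calG_s=\sigma(\xi_r:r\in S,\ r\le s)$, $\ph\in\calD_\eff$ and $C=\|\La_0\Pa\ph\|_\infty$. Take $H\ge0$ and all times in $S$ in~\eqref{eq:mart}, and let $n\to\infty$. As $\Pa\ph$ is a continuous extension of $\ph$, we obtain
\[
\big|\E\big[H(\xi)(\ph(\xi_t)-\ph(\xi_s))\big]\big|\le C(t-s)\,\E H(\xi).
\]
Such $H(\xi)$ are $L^1$-dense among bounded non-negative $\calG_s$-measurable variables, so
\begin{equation}\label{eq:key}
\big|\E[\ph(\xi_t)\mid\calG_s]-\ph(\xi_s)\big|\le C(t-s),\qquad s\le t\text{ in }S .
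\end{equation}

In particular, $(\ph(\xi_s)+Cs)_{s\in S}$ is a submartingale. By Doob's theorem~\ref{T:doob}, almost surely all the $\ph_i(\xi)$ have one-sided limits along $S$ at every time. As $s$ tends to $t$ from one side, $\xi_s$ stays in a compact subset of $E_\eff$, and any two cluster points have the same image under every $\ph_i$. The cluster point is therefore unique. So $\xi$ has one-sided limits along $S$. By~\ref{T:cadlag}, $Z$ is c\`adl\`ag and $Z_{t-}$ is the left limit of $\xi$ at $t$.

Finally, let $t\in S$ satisfy $Z_t=Z_{t-}$ almost surely. Then $Z_t$ is $\calG_t$-measurable up to a null set. Applying~\eqref{eq:key} to the times $t<t'$ and letting $t'\downarrow t$ in $S$ gives
\[
\ph_i(\xi_t)=\E[\ph_i(Z_t)\mid\calG_t]=\ph_i(Z_t)\qquad\text{for all }i .
\]
Hence $\xi_t=Z_t$ almost surely.
\end{proof}

Now fix one such set $S$, extract a subsequence along which $(X^n_s)_{s\in S}\Rightarrow\xi$, and let $Z$ be given by the lemma. Let $J$ be the set of times in $G$ that are not fixed discontinuities of $Z$. It has full measure by~\ref{T:fixed}. We claim that, with no further extraction,
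\begin{equation}\label{eq:fdd}
(X^n_{t_1},\dots,X^n_{t_k})\Rightarrow(Z_{t_1},\dots,Z_{t_k})\qquad\text{for all }t_1,\dots,t_k\in J .
\end{equation}
Indeed, put $S'=S\cup\{t_1,\dots,t_k\}$. Let $\xi'$ be any subsequential limit of the tight sequence $(X^n_s)_{s\in S'}$, and let $Z'$ be the process that Lemma~\ref{lem:reg} associates with it. The right limits defining $Z'$ may be taken along $S$, and $(\xi'_s)_{s\in S}$ has the law of $\xi$. So $Z'$ has the law of $Z$. In particular no $t_j$ is a fixed discontinuity of $Z'$, and the lemma gives $\xi'_{t_j}=Z'_{t_j}$ for every $j$. Thus $(\xi'_{t_j})_{j\le k}$ has the law of $(Z_{t_j})_{j\le k}$, whichever limit $\xi'$ was chosen. This proves~\eqref{eq:fdd}.

\subsection{Step 3: The limit solves the martingale problem}

Take $s_1,\dots,s_k\le s<t$ in $J$ in~\eqref{eq:mart}. The function $(y,z)\mapsto h(y)\,\La_0\Pa\ph(z)$ is bounded, and continuous at each point of $E^k\times E_\eff$. By~\eqref{eq:fdd} and~\ref{T:map}, the integrand on the right of~\eqref{eq:mart} converges for every $u\in J$. The left-hand side converges as well, and dominated convergence yields
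\[
\E\big[H(Z)\big(M^\ph_t(Z)-M^\ph_s(Z)\big)\big]=0 .
\]
Since $J$ is dense and $Z$ is right-continuous, this extends to all times $0\le s_1,\dots,s_k\le s<t$. By the monotone class theorem, $Z$ is a solution.

Next, \eqref{eq:mart} with $H=1$ and $s=0$ gives
\[
\big|\E\,\Pa\ph(X^n_t)-\mu_0^{\gamma_n}\Pa\ph\big|\le t\,\|\La_0\Pa\ph\|_\infty .
\]
Letting $n\to\infty$ with $t\in J$, and then $t\downarrow0$ in $J$, we obtain~\eqref{eq:init}.

\subsection{Step 4: Pseudo-path convergence and conclusion}

By~\ref{T:det}, there is a convergence determining sequence of continuous functions $g_j:E\times\R_+\to[0,1]$. Set
\[
I_j(x)=\int_0^\infty g_j(x_t,t)\,\e^{-t}\d t .
\]
By the definition of the pseudo-path topology, $I=(I_j)_j$ is a homeomorphism from $L^0$ onto a subset of the compact cube $[0,1]^\N$. For any indices $j_1,\dots,j_k$, Fubini's theorem gives
\[
\E\prod_{l=1}^kI_{j_l}(X^n)
=\int_{J^k}\E\Big[\prod_{l=1}^kg_{j_l}(X^n_{t_l},t_l)\Big]\,\e^{-t_1-\dots-t_k}\d t_1\cdots\mathrm{d}t_k .
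\]
By~\eqref{eq:fdd} and dominated convergence, this tends to $\E\prod_lI_{j_l}(Z)$. Polynomials in the coordinates are dense in $C([0,1]^\N)$, so $I(X^n)\Rightarrow I(Z)$. Every open subset of $L^0$ is the preimage under $I$ of an open subset of the cube. The portmanteau theorem therefore gives $X^n\Rightarrow Z$ in $L^0$. This proves Theorem~\ref{main}(a).

Under Assumption~\ref{A8}, $Z$ has the law of $X^\infty$. As the original sequence $(\gamma_n)$ was arbitrary, $X^\gamma\Rightarrow X^\infty$.

The Markov property follows from uniqueness by the usual concatenation argument (cf.~\cite[Chapter~6]{SV}). Fix $r\ge0$. Let $Y$ follow $X^\infty$ up to time $r$, and then continue with a path drawn from the conditional law of $(X^\infty_t)_{t\ge r}$ given $X^\infty_r$, conditionally independently of the past. Let $r\le s\le t$, and let $H_1$ and $H_2$ be bounded measurable functionals of the path on $[0,r]$ and $[r,s]$ respectively. Then
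\[
\E\big[\big(H_1H_2\,(M^\ph_t-M^\ph_s)\big)(Y)\big]
=\E\Big[\E[H_1(X^\infty)\mid X^\infty_r]\;\big(H_2\,(M^\ph_t-M^\ph_s)\big)(X^\infty)\Big]=0 .
\]
So $M^\ph(Y)$ is a martingale after time $r$, as well as before. By uniqueness, $Y$ has the law of $X^\infty$, which is the Markov property at time $r$. Theorem~\ref{main} is proved.\qed

\subsection{Proof of Corollary~\ref{cor}}

We show that under Assumption~\ref{A5} one can take $G=(0,\infty)$ in Step~1. The first assertion then follows from~\eqref{eq:fdd}, since $Z$ has the law of $X^\infty$ and $(\gamma_n)$ is arbitrary.

Normalize the $\ph_i$ so that $|\ph_i|\le1$, and consider the sum of variances
\[
V=\sum_{i\ge1}2^{-i}\big(\Pa(\ph_i^2)-(\Pa\ph_i)^2\big).
\]
This is a continuous function from $E$ to $[0,1]$. It vanishes exactly where $\Pa(x,\cdot)$ is a Dirac mass, that is, on $E_\eff$. For $\psi\in C_b(E_\eff)$, Assumptions~\ref{A1} and~\ref{A2} give $Q_s\Pa\psi\to\Pa\psi$ pointwise as $s\to\infty$. Hence $Q_t\Pa\psi=\lim_sQ_{t+s}\Pa\psi=\Pa\psi$, and Jensen's inequality yields $Q_tV\le V$. The continuous functions $Q_sV$ thus decrease with $s$, and their limit is $0$ by Assumption~\ref{A1}. By Dini's theorem, $Q_sV\to0$ uniformly on compact sets.

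Fix $t,\eps>0$ and take $K$ as in~\eqref{eq:cc} with $T=t$. The Markov property at time $t-s/\gamma_n$ and~\eqref{eq:fast} give
\[
\limsup_n\E V(X^n_t)\le\eps+\limsup_n\,\sup_KT^{\gamma_n}_{s/\gamma_n}V=\eps+\sup_KQ_sV .
\]
Let $s\to\infty$ and $\eps\to0$. Every limit law of the tight sequence $(X^n_t)_n$ is then carried by $\{V=0\}=E_\eff$, so $\E f(X^n_t)\to0$, as required.

The second assertion is classical (cf.~\cite[Theorem~4.3.12]{EK}). Let $t>0$ and $0\le g\in C_b(E_\eff)$. Letting $s\uparrow t$ in $\E[g(X_s^\infty)(M^\ph_t-M^\ph_s)(X^\infty)]=0$ gives
\[
\E[g(X^\infty_{t-})\,\ph(X^\infty_t)]=\E[g(X^\infty_{t-})\,\ph(X^\infty_{t-})],\qquad\ph\in\calD_\eff .
\]
If $\calD_\eff$ determines measures, this identity extends to all bounded Borel $\ph$. Then $(X^\infty_{t-},X^\infty_t)$ has the law of $(X^\infty_{t-},X^\infty_{t-})$, so $X^\infty_t=X^\infty_{t-}$ almost surely.\qed

\section{Examples}\label{sec:examples}

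\subsection{A flow on the circle}

The following flow is used in~\cite{FR} to show that uniform convergence of the dominant process can fail without Assumption~\ref{A5}. Let $E=\R/2\pi\mathbb{Z}$, $E_\eff=\{0\}$ and $\La_1=\sin^2(\theta/2)\,\partial_\theta$. Take $\La_0=0$, and let $\calD_\eff$ consist of the constants. All the assumptions except Assumption~\ref{A5} hold, so Theorem~\ref{main} applies and $X^\gamma$ converges to the constant path $0$.

Now start $X^\gamma$ from the point that the flow of $\La_1$ carries to $\pi$ in time $\gamma$. These starting points tend to $0$, and $X^\gamma_1=\pi$ for all $\gamma$. Assumption~\ref{A5} therefore cannot be dropped from Corollary~\ref{cor}.

\subsection{An initial jump that the test functions do not detect}\label{sec:counter}

\begin{Pro}\label{pro:counter}
There is a model satisfying Assumptions~\ref{A1}--\ref{A7} in which the effective martingale problem has exactly one solution in law for each initial law, but $X^\gamma$ does not converge to the solution with initial law $\mu_0\Pa$.
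\end{Pro}

\begin{proof}
\emph{The model.} In $\R^2$, identify the half-line $[0,\infty)\times\{0\}$ with $\R_+$. Put $p_\pm=(0,\pm1)$ and, for $n\ge1$, $y_n=(-1/n,0)$ and $z_n=(-1/n,1/n)$. Let
\[
E_\eff=\R_+\cup\{p_+,p_-\},\qquad E=E_\eff\cup\{y_n,z_n:n\ge1\}.
\]
The dominant process does not move on $E_\eff$. The perturbation moves to the right at unit speed on $\R_+$ and fixes $p_\pm$. Outside $E_\eff$, both are jump processes, with the following rates:
\[
\begin{array}{c|cccccc}
 & y_n\to z_n & y_n\to0 & z_n\to y_n & z_n\to p_\pm\text{ (each)} & y_n\to 1/n & z_n\to 1/n\\ \hline
\La_1 & n^{-3} & n^{-3} & 1 & 1/n & 0 & 0\\
\La_0 & n^3 & 0 & 0 & 0 & n & n
\end{array}
\]
Let $\calD_\eff$ consist of the bounded functions on $E_\eff$ that have a bounded continuous derivative on $\R_+$ and satisfy $\ph(p_+)+\ph(p_-)=2\ph(0)$. Write $(u,w)$ for the coordinates in $\R^2$. The functions $\tanh u$ and $w$ belong to $\calD_\eff$ and separate the points of $E_\eff$.

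\emph{The assumptions.} For $x\in\{y_n,z_n\}$ we have
\[
\Pa(x,\cdot)=(1-q_x)\,\delta_0+\tfrac12q_x(\delta_{p_+}+\delta_{p_-}),\qquad q_x>0 .
\]
Conditioning on the first jump gives $q_{y_n}=q_{z_n}/2$ and $q_{z_n}\le2/n+q_{y_n}$, so $q_x\le4/n$. Assumptions~\ref{A1}, \ref{A2} and~\ref{A5} follow. Assumption~\ref{A3} holds because the sets $E\cap\{u\le R\}$ are compact and $u(X_t)\le\max(u(X_0),1)+t$.

For $\ph\in\calD_\eff$ we have $\Pa\ph(y_n)=\Pa\ph(z_n)=\ph(0)$ and $\La_1\Pa\ph=0$. The function $\La_0\Pa\ph$ equals $n(\ph(1/n)-\ph(0))$ at $y_n$ and $z_n$, equals $\ph'$ on $\R_+$, and vanishes at $p_\pm$. It is bounded and continuous on $E$, so Dynkin's formula gives Assumption~\ref{A7}.

Started from $y_n$ or $z_n$, the variable $X^{(1,\eps)}_t$ lies within distance $2/n+\eps t$ of $0$ with probability at least $1-2t/n$, for every $\eps\ge0$. With $\eps=0$, this gives the continuity in Assumption~\ref{A4} at $0$, the only point where it is in question. The same bound makes the error in Assumption~\ref{A6} uniformly small over $y_n,z_n$ with $n\ge N$, when $N$ is large and $\eps=1/\gamma$ is small. From all other starting points, the perturbation causes a jump before time $t$ with probability $O_N(\eps t)$, and otherwise displaces the process by at most $\eps t$. Assumption~\ref{A6} follows.

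\emph{Uniqueness.} Let $Z=(U,W)$ be a solution. For $\ph=\tanh u$ we have $\ph^2\in\calD_\eff$ and $\La_\eff(\ph^2)=2\ph\La_\eff\ph$. The martingale $M^\ph(Z)$ thus has zero predictable quadratic variation, and is constant. This means that
\[
U_t=U_0+\int_0^t\one_{\{W_s=0\}}\d s .
\]
If $Z_0\in\R_+$, right-continuity gives $W=0$ on an initial time interval. Then $U_t>0$ for all $t>0$, which forces $W_t=0$ and $U_t=U_0+t$. If $Z_0=p_\pm$, the $[-1,1]$-valued martingale $W$ starts at an endpoint, so $Z$ is constant. Conversely, this deterministic motion is a solution for every initial law.

\emph{Failure of convergence.} Start $X^\gamma$ from $y_n$ with $n=\lceil\gamma^{1/3}\rceil$, so that $\mu_0=\mu_0\Pa=\delta_0$. The corresponding solution is the path $t\mapsto(t,0)$. Take $\gamma=n^3$. A visit to $z_n$ ends with a jump to $\{p_+,p_-\}$ with probability $2n/(n+1)^2\ge1/(2n)$. The expected total number of visits to $y_n$ and $z_n$ is therefore at most $4n+1$. Each of them ends with a jump to $\R_+$ with probability at most $2/n^2$. Hence $X^\gamma$ ever enters $\R_+$ with probability at most $10/n$. The bounded continuous functional
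\[
x\mapsto\int_0^\infty\min\big(1,u(x_t)^+\big)\,\e^{-t}\d t
\]
thus vanishes at $X^\gamma$ with probability tending to $1$, whereas it is positive at $t\mapsto(t,0)$.
\end{proof}

Assumption~\ref{A8} excludes this model, because the constant process with uniform law on $\{p_+,p_-\}$ is a second solution satisfying~\eqref{eq:init}.

\appendix
\section{Classical results used in the proof}\label{sec:tools}

Besides the theorems of Prokhorov, Stone--Weierstrass and Dini and the portmanteau theorem, Section~\ref{sec:proofs} uses the following facts. Here $S$ is a countable dense subset of $\R_+$. A function on $S$ \emph{has one-sided limits} if it has a limit along $S$ strictly from the right at every $t\ge0$, and strictly from the left at every $t>0$.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:doob} A real submartingale indexed by $S$, uniformly bounded on bounded time intervals, almost surely has one-sided limits. This is the standard consequence of Doob's upcrossing inequality~\cite[Section~2.2]{EK}.
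\item\label{T:cadlag} If a function $x$ from $S$ to a metric space has one-sided limits, then $t\mapsto x_{t+}$ is c\`adl\`ag, with left limits $x_{t-}$~\cite[Section~2.2]{EK}.
\item\label{T:fixed} A c\`adl\`ag process in a Polish space has at most countably many fixed discontinuities~\cite[Lemma~3.7.7]{EK}.
\item\label{T:map} If $Y_n\Rightarrow Y$ in a metric space and $g$ is a bounded Borel function that is almost surely continuous at $Y$, then $\E g(Y_n)\to\E g(Y)$~\cite[Theorem~2.7]{B}.
\item\label{T:det} On a separable metric space there are continuous functions $g_1,g_2,\dots$ with values in $[0,1]$ such that probability measures satisfy $m_n\Rightarrow m$ if and only if $m_n(g_j)\to m(g_j)$ for every $j$~\cite[Section~II.6]{P}.
\end{enumerate}

\end{document}
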